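\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Polynomial progressions in local fields via martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krause, Mirek, Peluse and Wright proved a lower bound for the measure of the set of progressions $x,x+P_1(y),\ldots,x+P_m(y)$ in a dense subset of a local field, when the polynomials have distinct degrees. We give a short proof of their theorem, with a slightly better bound. It uses no Gowers norms, PET induction, degree lowering or Sobolev inequality, and there is no induction on $m$. A martingale identity reduces the problem to pairs of polynomials, and Plancherel's theorem shows that two polynomials of different degrees interact at only a small proportion of scales.
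\end{abstract}

\maketitle

\section{Introduction}

By Szemer\'edi's theorem \cite{Sz} and its extension by Bergelson and Leibman \cite{BL}, a set of integers of positive upper density contains nontrivial progressions $x,x+P_1(y),\ldots,x+P_m(y)$ for any integer polynomials $P_j$ vanishing at the origin. Quantitative results for nonlinear patterns of three points came first on the real line, where Bourgain \cite{B} treated $x,x+y,x+y^d$. Other three-point patterns were handled by Durcik, Guo and Roos \cite{DGR} and by Chen, Guo and Li \cite{CGL}.

Longer patterns became accessible through Peluse's method of degree lowering, first in finite fields \cite{P1} and then, following Peluse and Prendiville \cite{PP}, in the integers \cite{P2}. Krause, Mirek, Peluse and Wright \cite{KMPW} carried this method to local fields. The purpose of this paper is to give a much shorter proof of their main theorem, in the following form. As in \cite{KMPW}, the absolute value is normalised so that the ball $B_r=\{|x|\le r\}$ has measure comparable to $r$.

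\begin{theorem}\label{thm:main}
Let $\KK$ be a local field with Haar measure $\mu$, and let $P_1,\ldots,P_m\in\KK[{\rm y}]$ have degrees $1\le d_1<\cdots<d_m=d$. If $\KK$ has characteristic $p>0$, assume that $p$ divides no $d_j$. There is a constant $C$, depending only on $\KK$ and the polynomials, with the following property. Let $0<\varepsilon\le1$ and
\[
\delta=\exp\bigl(-C\varepsilon^{-2m}\log^6(2/\varepsilon)\bigr).
\]
If $N\ge1/\delta$ and $S\subseteq\KK$ is measurable with $\mu(S\cap B_N)\ge\varepsilon N$, then
\begin{equation}\label{eq:main}
(\mu\otimes\mu)\bigl\{(x,y)\in B_N\times B_{N^{1/d}}:\ x,x+P_1(y),\ldots,x+P_m(y)\in S\bigr\}\ \ge\ \delta N^{1+1/d}.
\end{equation}
Moreover, one of these progressions has $|y|\ge\delta N^{1/d}$.
\end{theorem}

This contains \cite[Theorem 1.2]{KMPW}. There the polynomials have no constant terms, the characteristic is zero or exceeds $d$, and the bounds are $\delta=\varepsilon^{C\varepsilon^{-2m-2}}$ for $N\ge\varepsilon^{-C'\varepsilon^{-2m-2}}$. These two expressions tend to $1$ as $\varepsilon\to1$, and are to be read for $\varepsilon\le1/2$, say. In that range $\varepsilon^{-2m}\log^6(2/\varepsilon)=O(\varepsilon^{-2m-2}\log(1/\varepsilon))$.

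The earlier proofs of such bounds that we know of all rest on a Sobolev smoothing inequality. In \cite{KMPW} it is reached through PET induction, a double induction that lowers the degree of a Gowers norm, a Hahn--Banach decomposition and an $L^p$-improving estimate. Durcik and Roos \cite{DR} gave a concise degree-lowering proof for $x,x+y,x+y^2$ on $\RR$. Further smoothing inequalities over $\RR$ are due to Hu and Lie \cite{HL} for three polynomials and to Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} for any number. See Krause and de Orellana \cite{KO} for a recent account, including the passage from smoothing to progressions.

A smoothing inequality gives information at every scale of $y$, whereas \eqref{eq:main} needs only one good scale. We therefore prove an estimate that holds on average over scales. Let $\omega=2$ if $\KK$ is archimedean, and let $\omega$ be the inverse of a uniformizer otherwise. Let $\beta_k$ be the $L^1$-normalised indicator of $B_{|\omega|^k}$. For a small interval, square or ball $J$ containing $1$, fixed in Section \ref{sec:notation}, put
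\begin{equation}\label{eq:A}
A_lf(x)=\frac1{\mu(J)}\int_J\prod_{j=1}^mf\bigl(x+P_j(\omega^lt)\bigr)\,d\mu(t).
\end{equation}

\begin{theorem}[Decorrelation at most scales]\label{thm:dec}
Let $\KK$ and $P_1,\ldots,P_m$ be as in Theorem \ref{thm:main}. There are constants $C_0,L_0$ such that the following holds. If $I$ is a set of $L\ge L_0$ consecutive integers with $\min I\ge L$, and $f:\KK\to[0,1]$ is an integrable Borel function, then
\[
\frac1L\sum_{l\in I}\int_\KK f\,\Bigl|A_lf-\prod_{j=1}^m\beta_{ld_j}*f\Bigr|\,d\mu\ \le\ C_0\frac{(\log L)^3}{\sqrt L}\int_\KK f\,d\mu .
\]
\end{theorem}

Here is an outline of the proof. Fix $x$ and expand each factor in \eqref{eq:A} into martingale differences in $t$. The average of the product differs from the product of the averages by an amount controlled by the covariations of \emph{pairs} of factors. Now fix $t$ and vary $x$. The two members of a pair oscillate at very different rates, so the terms of their covariation are almost orthogonal. The diagonal terms that remain measure whether $f$ has energy at two frequencies of ratio about $|\omega|^{l(d_j-d_i)}$. Since $d_i\ne d_j$, a given pair of frequencies is relevant to few values of $l$, and the sum over $l$ is small.

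Beyond basic Fourier analysis and measure theory, we quote only the $L^2$ maximal inequality and the $L^4$ Littlewood--Paley inequality. We neither use nor recover the inverse theorem and the Sobolev inequality of \cite{KMPW}, which have other applications.

Several ideas are borrowed. Pigeonholing over scales, and the form of the main term, come from Bourgain \cite{B}. Bounding the sum of an error term over many scales is the strategy of Cook, Magyar and Pramanik \cite{CMP}; see Kova\v c \cite{K2} for anisotropic patterns. In that scheme the high frequencies are still removed by a separate single-scale estimate, whereas here they are included in the sum. Lemma \ref{lem:product} is a discrete use of It\^o's product rule. It was suggested by the principle behind Knight's theorem \cite{Kn}, that pairwise orthogonality of continuous martingales forces a form of joint independence. Martingale telescoping is also central to Kova\v c's work on entangled forms \cite{K1}, and the frequency support argument in Section \ref{sec:dec} is the usual one for paraproducts. Finally, Theorem \ref{thm:dec} resembles Potts's product formula for ergodic flows \cite{Po}, and Austin \cite{A} observed that polynomial averages can be much easier in continuous time than in discrete time.

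\section{Structure of the paper}

Section \ref{sec:fields} recalls standard facts about local fields. In Section \ref{sec:notation} we choose $J$ and its filtration, and prove a first-derivative bound for oscillatory integrals. Section \ref{sec:prelim} contains two lemmas, one on martingales and one on sums over scales, neither of which involves polynomials. Theorem \ref{thm:dec} is proved in Section \ref{sec:dec}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:main}.

\section{Review of analysis on local fields}\label{sec:fields}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending only on $\KK$ and $P_1,\ldots,P_m$. We write $X\simeq Y$ if $X\lesssim Y\lesssim X$.

\subsection{Absolute value and measure}
A local field is $\RR$, $\C$, or a non-archimedean field with a uniformizer $\varpi$ and a finite residue field. We normalise by $\mu(B_1)=1$ and $\mu(aE)=|a|\mu(E)$; in particular $|z|=z\bar z$ on $\C$. In every case $|\cdot|^{1/2}$ satisfies the triangle inequality. Hence $|x+y|\le4\max(|x|,|y|)$, and
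\begin{equation}\label{eq:tri}
|y|\le|x|/4\quad\Longrightarrow\quad|x|/4\le|x+y|\le4|x|.
\end{equation}
We set
\[
(\omega,U)=\begin{cases}(2,\ [0,1))&\text{if }\KK=\RR,\\ (2,\ [0,1)+\ii[0,1))&\text{if }\KK=\C,\\ (\varpi^{-1},\ B_1)&\text{otherwise,}\end{cases}
\qquad\qquad q=|\omega|\ge2 .
\]
Then $U$ is a disjoint union of $q$ translates of $\omega^{-1}U$, and $\mu(U-U)\le4\mu(U)$. Also $\mu(B_r)\simeq r$, with equality when $r$ is a power of $q$.

The measure $\mu$ is a multiple of two-dimensional Hausdorff measure for the metric $|x-y|^{1/2}$. So if a continuous map $\Phi:E\to B_r$ on a Borel set $E$ satisfies $|\Phi(t)-\Phi(s)|\ge c|t-s|$, its inverse increases measure by a factor of at most $1/c$. Thus for Borel $F\ge0$,
\begin{equation}\label{eq:cov}
\int_EF(\Phi(t))\,d\mu(t)\le c^{-1}\int_{B_r}F\,d\mu .
\end{equation}

\subsection{Fourier analysis}
In the archimedean case let $\e(x)=\exp(2\pi\ii\operatorname{Re}x)$. Otherwise let $\e$ be a character that is trivial on $B_1$ but not on $B_q$. In all cases
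\begin{equation}\label{eq:char}
|\e(x)-1|\lesssim|x|^{1/2}.
\end{equation}
We put $\widehat h(\xi)=\int h(x)\e(-x\xi)\,d\mu(x)$. Plancherel's identity holds up to a constant factor.

Fix a real even function $\varphi$ with $0\le\widehat\varphi\le1$, such that $\widehat\varphi(\xi)=1$ for $|\xi|\le1$ and $\widehat\varphi(\xi)=0$ for $|\xi|\ge q$. We take a Schwartz function if $\KK$ is archimedean, and $\varphi=\ind{B_1}$ otherwise. For $k\in\Z$ let
\[
\varphi_k(x)=q^{-k}\varphi(\omega^{-k}x),\qquad\beta_k=q^{-k}\ind{B_{q^k}} .
\]
The two classical inequalities that we need are
\begin{align}
\bigl\|\sup_k|\varphi_k*h|\bigr\|_{2}&\lesssim\|h\|_2,\label{eq:max}\\
\Bigl\|\Bigl(\sum_k|(\varphi_{k-1}-\varphi_k)*h|^2\Bigr)^{1/2}\Bigr\|_4&\lesssim\|h\|_4.\label{eq:LP}
\end{align}
On $\RR$ and $\C=\RR^2$ they are the Hardy--Littlewood and Littlewood--Paley inequalities \cite[Chapters 2 and 6]{G}. In the other cases $\varphi_k*h$ is the conditional expectation of $h$ on the cosets of $B_{q^k}$, and they are Doob's maximal inequality and Burkholder's square function inequality \cite{Bu}.

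\section{Some notation and basic tools}\label{sec:notation}

\subsection{The cell $J$ and its filtration}
Let $c_j$ be the leading coefficient of $P_j$. The assumption on the characteristic says that $a_j:=d_jc_j\ne0$. Put
\[
p_{j,l}(t)=\omega^{-ld_j}P_j(\omega^lt).
\]
As $l\to\infty$, the coefficients of $p_{j,l}$ tend to those of $c_jt^{d_j}$. The divided difference $(p_{j,l}(t)-p_{j,l}(s))/(t-s)$ is a polynomial in $t$ and $s$, and it therefore tends to $a_j$ as $(t,s,l)\to(1,1,\infty)$. So we can fix integers $\nu,l_0,b\ge1$ such that, with $J=1+\omega^{-\nu}U$,
\begin{equation}\label{eq:lin}
|p_{j,l}(t)-p_{j,l}(s)-a_j(t-s)|\le\tfrac14|a_j||t-s|\qquad\text{and}\qquad|p_{j,l}(t)|\le\tfrac14q^b
\end{equation}
for all $t,s\in J$, all $l\ge l_0$ and all $j$. By \eqref{eq:tri}, $|p_{j,l}(t)-p_{j,l}(s)|\simeq|t-s|$ on $J$. Note also that $1\le|t|\le q$ on $J$.

Repeated subdivision partitions $J$ into $q^n$ translates of $\omega^{-\nu-n}U$, which we call the \emph{cells of generation $n$}. We give $J$ the probability measure $\mu/\mu(J)$. Let $\E_n$ be the operator that averages over the cells of generation $n\ge0$, and let $D_n=\E_n-\E_{n-1}$ for $n\ge1$. Each cell has $q$ children, so $|D_nu|\le(q+1)\E_{n-1}|u|$ and
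\begin{equation}\label{eq:regular}
|D_nu|^2\lesssim\E_{n-1}|u|^2 .
\end{equation}

\subsection{An oscillatory integral estimate}

\begin{lemma}\label{lem:osc}
If $l\ge l_0$, $Q$ is a cell of generation $n$ and $\zeta\ne0$, then
\[
\Bigl|\frac1{\mu(Q)}\int_Q\e(\zeta p_{j,l}(t))\,d\mu(t)\Bigr|\lesssim(q^{-n}|\zeta|)^{-1/2}.
\]
Also $|\widehat{\beta_0}(\zeta)|\lesssim|\zeta|^{-1/2}$.
\end{lemma}

\begin{proof}
Write $p=p_{j,l}$ and $a=a_j$. If $\KK$ is non-archimedean, \eqref{eq:lin} shows that $p/a$ is an isometry from $Q$ into a ball of the same radius $q^{-\nu-n}$. On the finitely many sub-balls of any given radius it induces an injection, hence a bijection. So it preserves Haar measure. Our average is thus the average of $z\mapsto\e(a\zeta z)$ over a ball, and it vanishes unless $|a\zeta|q^{-\nu-n}\le1$.

If $\KK$ is archimedean, let $\|\cdot\|$ denote Euclidean length. By \eqref{eq:lin}, $\|p'-a\|\le\|a\|/2$ on $J$. Choose $v\in\KK$ with $\|v\|=1$ and $\zeta av>0$. In the direction $v$, the phase $\operatorname{Re}(\zeta p)$ has first derivative at least $\|\zeta a\|/2$ and second derivative $O(\|\zeta\|)$ on $J$. A line in this direction meets $Q$ in a segment, and one integration by parts bounds the integral over that segment by $O(1/\|\zeta\|)$. As $Q$ has side length $\simeq2^{-n}$, the average is $O(2^n/\|\zeta\|)$. This is the claim for $\C$. For $\RR$, take the geometric mean with the trivial bound $1$.

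The same arguments, with $p(t)=-t$ and with $B_1$ in place of $Q$, give the bound for $\widehat{\beta_0}$.
\end{proof}

For $\lambda>0$ let $w(\lambda)=\min(\lambda,1/\lambda)^{1/2}$, so that $\sum_{k\in\Z}w(q^k\lambda)\lesssim1$. By Lemma \ref{lem:osc} and \eqref{eq:char},
\begin{equation}\label{eq:beta}
\widehat{\beta_k}(\xi)=\ind{q^k|\xi|\le1}+O\bigl(w(q^k|\xi|)\bigr)\qquad(\xi\ne0).
\end{equation}

\section{Some preliminaries}\label{sec:prelim}

\subsection{From products to pairs}
In this subsection all functions are real and defined on $J$, and $\E=\E_0$. A sequence $(g_n)_{n\ge1}$ is \emph{adapted} if $g_n$ is constant on the cells of generation $n$. For such a sequence we write
\[
g^*=\sup_{M\ge1}\Bigl|\sum_{n=1}^Mg_n\Bigr| .
\]
The next lemma reduces a product of $m$ factors to pairs. One should think of $g^{ij}_n$ as a convenient approximation to $D_nu_i\,D_nu_j$.

\begin{lemma}\label{lem:product}
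Let $u_1,\ldots,u_m:J\to[0,1]$ be measurable, and for each $i<j$ let $(g_n^{ij})_{n\ge1}$ be adapted. Then
\[
\Bigl|\E\prod_{j=1}^mu_j-\prod_{j=1}^m\E u_j\Bigr|\lesssim\sum_{i<j}\biggl(\sum_n\|D_nu_i\,D_nu_j-g^{ij}_n\|_1+\Bigl(\sum_n\|g^{ij}_n\|_2^2\Bigr)^{1/2}+\|(g^{ij})^*\|_2\biggr).
\]
\end{lemma}

\begin{proof}
Put $V_n=\sum_r(D_nu_r)^2\le m$ and $V=\sum_nV_n$. Orthogonality of martingale differences gives $\E_n\sum_{k>n}V_k\le m$ for all $n\ge0$. Hence
\begin{equation}\label{eq:V}
\E V\le m,\qquad\E V^2\le2\sum_n\E\Bigl[V_n\sum_{k\ge n}V_k\Bigr]\le4m\,\E V\le4m^2 .
\end{equation}

For $\alpha\subseteq\{1,\ldots,m\}$, substituting $\E_nu_r=\E_{n-1}u_r+D_nu_r$ gives
\begin{equation}\label{eq:expand}
\prod_{r\in\alpha}\E_nu_r-\prod_{r\in\alpha}\E_{n-1}u_r=\sum_{\emptyset\ne\gamma\subseteq\alpha}\ \prod_{r\in\gamma}D_nu_r\prod_{r\in\alpha\setminus\gamma}\E_{n-1}u_r .
\end{equation}
The terms in which $\gamma$ is a singleton are annihilated by $\E_{n-1}$. Every other term is at most $V_n$ in absolute value.

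Take $\alpha=\{1,\ldots,m\}$, and group the sets $\gamma$ that are not singletons by their two smallest elements $i<j$. Taking expectations and summing over $n\le M$, we get
\begin{equation}\label{eq:telescope}
\E\prod_r\E_Mu_r-\prod_r\E u_r=\sum_{i<j}\sum_{n=1}^M\E\bigl[D_nu_i\,D_nu_j\,Z^{ij}_n\bigr],\qquad Z_n^{ij}=\prod_{\substack{r<j\\r\ne i}}\E_{n-1}u_r\prod_{r>j}\E_nu_r .
\end{equation}
Fix $i<j$, write $g_n=g^{ij}_n$, and let $G_n=\prod_{r\ne i,j}\E_nu_r$. Then $0\le Z_n^{ij}\le1$ and $|Z^{ij}_n-G_n|\lesssim V_n^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{eq:V}, the inner sum in \eqref{eq:telescope} equals
\[
\sum_{n=1}^M\E[g_nG_n]+O\Bigl(\sum_n\|D_nu_i\,D_nu_j-g_n\|_1\Bigr)+O\Bigl(\Bigl(\sum_n\|g_n\|_2^2\Bigr)^{1/2}\Bigr).
\]
Let $Y_n=g_1+\cdots+g_n$ and $Y_0=0$. Summation by parts gives
\[
\sum_{n=1}^Mg_nG_n=Y_MG_M-\sum_{n=1}^MY_{n-1}(G_n-G_{n-1}).
\]
Here $Y_{n-1}$ is constant on the cells of generation $n-1$, and $|\E_{n-1}(G_n-G_{n-1})|\lesssim\E_{n-1}V_n$ by \eqref{eq:expand}. Therefore
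\[
\Bigl|\sum_{n=1}^M\E[g_nG_n]\Bigr|\lesssim\E|Y_M|+\sum_{n=1}^M\E\bigl[|Y_{n-1}|V_n\bigr]\le\E\bigl[g^*(1+V)\bigr]\lesssim\|g^*\|_2,
\]
again by \eqref{eq:V}. Finally let $M\to\infty$ in \eqref{eq:telescope}, using that $\E_Mu_r\to u_r$ in $L^1(J)$.
\end{proof}

\subsection{A sum over scales}
We write $\langle u,v\rangle=\int_\KK u\bar v\,d\mu$. The trivial bound in the next lemma has $L$ in place of $\log L$.

\begin{lemma}\label{lem:scales}
Let $(H_k)_{k\in\Z}$ be nonnegative measurable functions with $H=\sum_kH_k\in L^2(\KK)$. Let $a,r\ge1$ be integers, and let $I$ be a set of $L\ge2$ consecutive integers. Then
\[
\sum_{l\in I}\sum_{k\in\Z}\langle\beta_{al+b}*H_{k+rl},H_k\rangle\lesssim(\log L)\,\|H\|_2^2 .
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ put
\[
W_\theta=\sum_ke^{2\pi\ii k\theta}H_k,\qquad K_\theta=\sum_{l\in I}e^{-2\pi\ii rl\theta}\beta_{al+b}.
\]
The sum to be estimated equals $\int_0^1\langle K_\theta*W_\theta,W_\theta\rangle\,d\theta$, as one sees by expanding. The expansion converges absolutely because $H\in L^2$. By \eqref{eq:beta},
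\[
\widehat{K_\theta}(\xi)=\sum_{l\in I:\ q^{al+b}|\xi|\le1}e^{-2\pi\ii rl\theta}+O(1).
\]
This sum runs over consecutive integers, so $\|\widehat{K_\theta}\|_\infty\lesssim\min\bigl(L,\operatorname{dist}(r\theta,\Z)^{-1}\bigr)$. The integral of this bound over $[0,1]$ is $O(\log L)$. Since $|W_\theta|\le H$, the lemma follows from Plancherel's theorem.
\end{proof}

\section{The decorrelation theorem}\label{sec:dec}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Let $R=\lceil\log_2L\rceil$. We take $L_0$ so large that every $l\in I$ satisfies
\begin{equation}\label{eq:large}
l\ge l_0,\qquad l\ge2R+3,\qquad q^l\ge64\max_{i,j}|a_i/a_j| .
\end{equation}
For $l\in I$ and $(x,t)\in\KK\times J$, define
\[
T_jh(x,t)=h\bigl(x+P_j(\omega^lt)\bigr),\qquad u_j=T_jf .
\]
The dependence on $l$ is suppressed, and all implicit constants are uniform in $l$. The operators $\E_n$ and $D_n$ act in $t$, while convolutions and Fourier transforms act in $x$. Norms of functions of $(x,t)$ are taken on $\KK\times J$. In this notation $A_lf=\E_0\prod_ju_j$.

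\step1 We first identify the main term. For fixed $t$, the map $h\mapsto\E_nT_jh(\cdot,t)$ is a Fourier multiplier. Its symbol is
\[
\sigma_{j,n}(\xi,t)=\frac1{\mu(Q)}\int_Q\e\bigl(\xi\omega^{ld_j}p_{j,l}(s)\bigr)\,d\mu(s),
\]
where $Q$ is the cell of generation $n$ containing $t$. Put $\lambda=q^{ld_j-n}|\xi|$. By Lemma \ref{lem:osc} the symbol is $O(\lambda^{-1/2})$. By \eqref{eq:char} and \eqref{eq:lin} it equals $\e(\xi P_j(\omega^lt))+O(\lambda^{1/2})$, and for $n=0$ it also equals $1+O(\lambda^{1/2})$. Together with \eqref{eq:beta}, this gives
\begin{equation}\label{eq:symbol}
|\sigma_{j,n}-\sigma_{j,n-1}|\lesssim w(q^{ld_j-n}|\xi|),\qquad|\sigma_{j,0}-\widehat{\beta_{ld_j}}|\lesssim w(q^{ld_j}|\xi|).
\end{equation}
By the second bound and Plancherel's theorem, $\sum_{l\in I}\|\E_0u_j-\beta_{ld_j}*f\|_2^2\lesssim\|f\|_2^2$. The functions $\E_0u_j$ and $\beta_{ld_j}*f$ take values in $[0,1]$, so the Cauchy--Schwarz inequality gives
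\begin{equation}\label{eq:step1}
\sum_{l\in I}\int f\,\Bigl|\prod_j\E_0u_j-\prod_j\beta_{ld_j}*f\Bigr|\,d\mu\lesssim L^{1/2}\|f\|_2^2 .
\end{equation}
It remains to compare $A_lf$ with $\prod_j\E_0u_j$.

\step2 Next we localise the martingale differences in frequency. Let
\[
f_k=(\varphi_{k-R}-\varphi_{k+R})*f,\qquad v_{j,n}=D_nT_jf_{ld_j-n}.
\]
These functions are real, bounded and square integrable, and $f_k$ does not depend on $l$. The multiplier defining $f_k$ is at most $1$ in absolute value. It equals $1$ when $q^{1-R}\le q^k|\xi|\le q^R$, and it vanishes unless $q^{-R}\le q^k|\xi|\le q^{R+1}$. We apply Plancherel's theorem for each $t$, use the first bound in \eqref{eq:symbol}, and sum the geometric series in $n$. This yields
\[
\sum_n\bigl(\|D_nu_j\|_2^2+\|v_{j,n}\|_2^2\bigr)\lesssim\|f\|_2^2,\qquad\sum_n\|D_nu_j-v_{j,n}\|_2^2\lesssim q^{-R}\|f\|_2^2\le L^{-1}\|f\|_2^2 .
\]
For $i<j$ put $g_n^{ij}=v_{i,n}v_{j,n}$. This sequence is adapted for each $x$. By the Cauchy--Schwarz inequality,
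\begin{equation}\label{eq:step2}
\sum_n\|D_nu_i\,D_nu_j-g^{ij}_n\|_1\lesssim L^{-1/2}\|f\|_2^2 .
\end{equation}
We also set $\mathcal E^{ij}_l=\sum_n\|g^{ij}_n\|_2^2$. In the next two steps we fix $i<j$ and write $g_n=g_n^{ij}$.

\step3 We show by orthogonality in $x$ that
\begin{equation}\label{eq:step3}
\|g^*\|_2^2\lesssim R\,\mathcal E^{ij}_l .
\end{equation}
Fix $t$ and let $\rho_n=q^{n-ld_i}$. The frequencies of $v_{i,n}$ satisfy $q^{-R}\le|\xi|/\rho_n\le q^{R+1}$. Those of $v_{j,n}$ satisfy $|\xi|/\rho_n\le q^{R+1-l}\le q^{-R}/4$, by \eqref{eq:large} and because $d_j>d_i$. By \eqref{eq:tri}, the Fourier transform of $g_n$ is supported where
\[
q^{-R-2}\le|\xi|/\rho_n\le q^{R+3}.
\]
Let $F$ be a finite set of positive integers in one residue class modulo $2R+6$, and let $G=\sum_{n\in F}g_n$. The terms of $G$ have disjoint Fourier supports, and for $M\in F$,
\[
\sum_{n\in F,\ n\le M}g_n=\varphi_{ld_i-M-R-3}*G .
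\]
By \eqref{eq:max}, the supremum of the absolute values of these partial sums has squared $L^2(\KK)$ norm $\lesssim\|G\|_{L^2(\KK)}^2=\sum_{n\in F}\|g_n\|_{L^2(\KK)}^2$. Now let $F$ increase to the whole class, combine the $2R+6$ classes by the Cauchy--Schwarz inequality, and integrate in $t$. This proves \eqref{eq:step3}.

\step4 We show that
\begin{equation}\label{eq:step4}
\sum_{l\in I}\mathcal E_l^{ij}\lesssim R^5\|f\|_4^4 .
\end{equation}
Let $H_k=f_k^2$. Fix $l$ and $n$, put $k=ld_i-n$ and $k'=ld_j-n$, and let
\[
\Gamma(z)=\int H_k(x)H_{k'}(x+z)\,d\mu(x)\ge0 .
\]
By \eqref{eq:regular} we have $g_n^2\lesssim(\E_{n-1}T_iH_k)(\E_{n-1}T_jH_{k'})$. Integrating in $x$ and $t$,
\[
\|g_n\|_2^2\lesssim\sum_Q\frac1{\mu(Q)}\int_Q\int_Q\Gamma\bigl(P_j(\omega^lt)-P_i(\omega^ls)\bigr)\,d\mu(s)\,d\mu(t),
\]
where $Q$ runs over the cells of generation $n-1$. Write $s=t+h$. Then $h$ lies in $Q-Q$, which is the same set for all these cells and has measure at most $4\mu(Q)$. Hence
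\[
\|g_n\|_2^2\lesssim\sup_h\int_{J\cap(J-h)}\Gamma\bigl(\omega^{ld_j}\Phi_h(t)\bigr)\,d\mu(t),\qquad\Phi_h(t)=p_{j,l}(t)-\omega^{-l(d_j-d_i)}p_{i,l}(t+h).
\]
By \eqref{eq:lin}, \eqref{eq:large} and \eqref{eq:tri}, on $J\cap(J-h)$ we have $|\Phi_h|\le q^b$ and $|\Phi_h(t)-\Phi_h(t')|\ge|a_j||t-t'|/16$. So \eqref{eq:cov} gives
\[
\|g_n\|_2^2\lesssim\int_{B_{q^b}}\Gamma(\omega^{ld_j}z)\,d\mu(z)=q^b\langle\beta_{ld_j+b}*H_{k'},H_k\rangle .
\]
Summing over $n$, we obtain
\[
\mathcal E^{ij}_l\lesssim\sum_{k\in\Z}\langle\beta_{ld_j+b}*H_{k+l(d_j-d_i)},H_k\rangle .
\]
Lemma \ref{lem:scales}, with $a=d_j$ and $r=d_j-d_i\ge1$, bounds the left side of \eqref{eq:step4} by a constant times $R\,\|(\sum_kf_k^2)^{1/2}\|_4^4$. Since $f_k=\sum_{-R<\tau\le R}(\varphi_{k+\tau-1}-\varphi_{k+\tau})*f$, the triangle inequality and \eqref{eq:LP} give $\|(\sum_kf_k^2)^{1/2}\|_4\lesssim R\|f\|_4$. This proves \eqref{eq:step4}.

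\step5 Apply Lemma \ref{lem:product} for each $x$, multiply by $f(x)$ and integrate. For the first term in the lemma we use $f\le1$ and \eqref{eq:step2}. For the other two we use the Cauchy--Schwarz inequality in $x$ and \eqref{eq:step3}. The result is
\[
\int f\,\Bigl|A_lf-\prod_j\E_0u_j\Bigr|\,d\mu\lesssim L^{-1/2}\|f\|_2^2+\|f\|_2\sum_{i<j}\bigl(R\,\mathcal E^{ij}_l\bigr)^{1/2}.
\]
Sum over $l\in I$, using the Cauchy--Schwarz inequality and \eqref{eq:step4}, and add \eqref{eq:step1}. We get
\[
\sum_{l\in I}\int f\,\Bigl|A_lf-\prod_j\beta_{ld_j}*f\Bigr|\,d\mu\lesssim L^{1/2}\|f\|_2^2+L^{1/2}R^3\|f\|_2\|f\|_4^2 .
\]
Since $0\le f\le1$, both $\|f\|_2^2$ and $\|f\|_4^4$ are at most $\int f\,d\mu$. The theorem follows.
\end{proof}

\section{The implication Theorem \ref{thm:dec} $\Longrightarrow$ Theorem \ref{thm:main}}\label{sec:main}

Passing to a subset, we may assume that $S$ is a Borel subset of $B_N$ with $\mu(S)\ge\varepsilon N$. Let $f=\ind S$.

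\step1 We bound the main term from below. Let $r=q^k\le N$ and $\eta>0$, and consider
\[
E=\{x\in S:\ \beta_k*f(x)\le\eta\}.
\]
Choose a maximal family of points of $E$ such that $|x-x'|>r$ for distinct members $x,x'$. The balls $x+B_{r/4}$ around them are disjoint and lie in $B_{4N}$, so the family has $O(N/r)$ members. The balls $x+B_r$ cover $E$, and each meets $S$ in measure at most $\eta r$. Hence $\mu(E)\lesssim\eta N$.

Apply this with $k=ld_j$ for each $j$ and with $\eta=c\varepsilon$. If the constant $c>0$ is small enough, the $m$ exceptional sets have total measure at most $\mu(S)/2$. Therefore
\begin{equation}\label{eq:lower}
\int f\prod_{j=1}^m\beta_{ld_j}*f\,d\mu\ge\tfrac12(c\varepsilon)^m\mu(S)\qquad\text{whenever }1\le q^l\le N^{1/d}.
\end{equation}

\step2 We select a scale. Let $L=\lceil C_1\varepsilon^{-2m}\log^6(2/\varepsilon)\rceil$, where the constant $C_1$ is so large that $L\ge L_0$ and
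\[
C_0(\log L)^3L^{-1/2}\le\tfrac14(c\varepsilon)^m .
\]
Suppose that $N\ge q^{d(2L+1)}$. Let $I$ consist of the $L$ largest integers $l$ with $q^{l+1}\le N^{1/d}$. Every $l\in I$ satisfies $l\ge L$ and $q^l\ge q^{-L-1}N^{1/d}$. By Theorem \ref{thm:dec} and \eqref{eq:lower}, there is an $l\in I$ with
\[
\int f\,A_lf\,d\mu\ge\tfrac14(c\varepsilon)^m\mu(S)\gtrsim\varepsilon^{m+1}N .
\]

\step3 Substitute $y=\omega^lt$ in \eqref{eq:A}. The pairs $(x,y)\in B_N\times\omega^lJ$ for which $x,x+P_1(y),\ldots,x+P_m(y)\in S$ form a set of measure
\[
q^l\mu(J)\int f\,A_lf\,d\mu\gtrsim q^{-L}\varepsilon^{m+1}N^{1+1/d}.
\]
Since $1\le|t|\le q$ on $J$, all these pairs satisfy $q^{-L-1}N^{1/d}\le|y|\le N^{1/d}$. Now take $\delta=\exp(-C\varepsilon^{-2m}\log^6(2/\varepsilon))$ with $C$ sufficiently large. Then $N\ge1/\delta$ implies $N\ge q^{d(2L+1)}$, and the last two bounds give \eqref{eq:main} and $|y|\ge\delta N^{1/d}$. Theorem \ref{thm:main} is proved. \qed

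\begin{thebibliography}{99}

\bibitem{A} T. Austin, \emph{Norm convergence of continuous-time polynomial multiple ergodic averages}, Ergodic Theory Dynam. Systems \textbf{32} (2012); arXiv:1103.0223.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{B} J. Bourgain, \emph{A nonlinear version of Roth's theorem for sets of positive density in the real line}, J. Analyse Math. \textbf{50} (1988), 169--181.

\bibitem{Bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{CGL} X. Chen, J. Guo and X. Li, \emph{Two bipolynomial Roth theorems in $\RR$}, J. Funct. Anal. \textbf{281} (2021).

\bibitem{CMP} B. Cook, \'A. Magyar and M. Pramanik, \emph{A Roth-type theorem for dense subsets of $\RR^d$}, Bull. Lond. Math. Soc. \textbf{49} (2017), 676--689.

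\bibitem{DGR} P. Durcik, S. Guo and J. Roos, \emph{A polynomial Roth theorem on the real line}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6973--6993.

\bibitem{DR} P. Durcik and J. Roos, \emph{A new proof of an inequality of Bourgain}, arXiv:2210.01326.

\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{HL} B. Hu and V. Lie, \emph{On the curved trilinear Hilbert transform}, preprint, 2023.

\bibitem{Kn} F. B. Knight, \emph{A reduction of continuous square-integrable martingales to Brownian motion}, Lecture Notes in Math. \textbf{190}, Springer, 1971, 19--31.

\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, \emph{The multilinear circle method and a question of Bergelson}, arXiv:2411.09478.

\bibitem{K1} V. Kova\v c, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. \textbf{28} (2012), 1143--1164.

\bibitem{K2} V. Kova\v c, \emph{Density theorems for anisotropic point configurations}, arXiv:2008.01060.

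\bibitem{KMPW} B. Krause, M. Mirek, S. Peluse and J. Wright, \emph{Polynomial progressions in topological fields}, arXiv:2210.00670.

\bibitem{KO} B. Krause and A. E. de Orellana, \emph{On polynomial progressions inside sets of large dimension}, arXiv:2508.04680.

\bibitem{P1} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{P2} S. Peluse, \emph{Bounds for sets with no polynomial progressions}, Forum Math. Pi \textbf{8} (2020), e16.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024).

\bibitem{Po} A. Potts, \emph{Multiple ergodic averages for flows and an application}, arXiv:0910.3687.

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

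\end{thebibliography}

\end{document}
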